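\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{natbib}
\usepackage{booktabs,array}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\sz}[1]{\lVert #1\rVert}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.}}
\newcommand{\claimproof}[1]{\smallskip\noindent\emph{Proof of Claim #1.}}
\newcommand{\claimend}{\hfill$\square$\medskip}

\title{Dominant Strategies and Social Welfare\\in Stochastic Fair Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic strategy-proof allocation of indivisible goods, without money, among $n$ agents whose additive values are drawn independently from a common distribution. The best known welfare guarantee for many agents is the prophet-inequality constant $0.745$, and \citet{HPZ} ask whether it is tight. It is not: the optimal guarantee converges to one. We construct a deterministic strategy-proof mechanism that allocates every good, does not know the distribution, and obtains a fraction $1-O((\log n)^{-1/3})$ of the optimal expected welfare when goods are sufficiently numerous. For every nondegenerate distribution, it can also be made envy-free with high probability. The loss cannot be removed at any fixed number of agents: for every $n\ge2$ and uniform values, it is bounded away from zero independently of the number of goods, even for randomized mechanisms.
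\end{abstract}

\section{Introduction}

Many organizations divide a large stock of distinct objects among members who cannot be charged for them. A charity distributes donated lots among local agencies, a laboratory assigns instrument time to research groups, and a cooperative shares equipment among its participants. Each member receives many objects and is the only one who knows what they are worth to it. The organization would like each object to reach the member who values it most, but asking for values invites exaggeration.

When values are statistically regular, quotas can take the place of prices. An agent who may claim only a limited number of goods will spend its claims on the goods it likes best. The simplest such procedure lets agents choose one after another. It makes truthful reporting dominant, but an early agent with a moderate value for a good then takes precedence over a late agent with a very high value. We ask whether this inefficiency belongs to the procedure or to dominant strategies themselves.

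Our model is that of \citet{HPZ}. Values are additive and are drawn independently from one distribution. Welfare is evaluated in expectation, whereas strategy-proofness and feasibility must hold at every profile of reports, however unlikely. For two agents, they show that choosing in sequence gives the best possible guarantee. For any number of agents, they obtain a fraction of about $0.745$ of the optimal welfare, the constant in the prophet inequality for identically distributed variables. They leave open whether this is tight, and more generally whether high welfare can be ruled out with more than two agents.

We first show that some loss is unavoidable for every number of agents. The argument compares independent values with correlated values that no group of $n-1$ reports can distinguish from independent ones. A nearly efficient mechanism would offer opportunities that, under correlation, add up to more than can be delivered.

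Our main result is that the loss nevertheless vanishes as the number of agents grows, uniformly over distributions. Each agent chooses from a menu determined by the other reports. The menu sorts goods by how strongly they are contested and has a quota for each class. Under typical reports, an agent fills each quota with goods that it ranks ahead of its competitors. The difficulty is to prevent two agents from choosing the same good at the remaining profiles. An agent's menu can be withdrawn when the \emph{other} reports look unusual, but this test cannot detect two agents whose reports are unusual only in relation to each other.

We handle that case with \emph{pairwise limits}. Each agent may take only a small amount from the favorite goods of any given rival, and more strongly contested goods count for less against this limit. If two agents chose the same good, their rankings would have to overlap heavily on more strongly contested goods. One of them would then prefer to give up the disputed good in exchange for several of those. The limits therefore exclude every conflict, while almost never binding under independent values.

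The result is asymptotic. It determines the limit of the optimal guarantee, but the mechanism improves on $0.745$ only when the number of agents is very large.

Section~\ref{sec:model} introduces the model and illustrates the obstacle to using several quotas. Section~\ref{sec:results} proves the negative result, constructs the mechanism, and establishes its welfare and fairness properties. Section~\ref{sec:final} collects the bounds and the questions that remain.

\subsection{Relation to the literature}

The closest work is \citet{HPZ}. For deterministic strategy-proof mechanisms, they establish the tight ratio $(2+\sqrt2)/4$ with two agents. With $n$ agents, they obtain the ratio $0.745$, and the ratio $1/2$ together with envy-freeness with high probability. The constant $0.745$ comes from the stopping problem studied by \citet{HillKertz} and \citet{Correa}. They also show that nearly optimal welfare is attainable under Bayesian incentive compatibility. Their two-agent upper bound uses the characterization of \citet{ABCM}, and they point out that with more agents the division between two of them may depend on the report of a third. Our mechanism makes extensive use of this dependence.

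Without incentive constraints, random values make efficiency and envy-freeness easy to reconcile \citep{Dickerson,MS}. \citet{JS} show how quotas across many decisions can replace transfers under Bayesian incentives. \citet{Budish} and \citet{AB} obtain approximate incentives in large markets. We keep incentives exact and relax efficiency. For divisible goods, \citet{GC} and \citet{CGG} use forgone consumption as a means of payment and study worst-case guarantees. Our goods are indivisible and our mechanism uses no lotteries.

Several ingredients have precedents. Describing a strategy-proof mechanism by menus goes back at least to \citet{Hammond}. \citet{Bailey} and \citet{Cavallo} base an agent's rebate on the market without that agent, and our admission test is computed in the same way. \citet{Faltings} sets an agent aside to absorb a surplus, and \citet{Segal} estimates a distribution from other agents' reports. Our negative result adapts the alternating-sum argument behind the incompatibility of efficiency and budget balance \citep{GL,Walker}.

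\section{Preliminaries}\label{sec:model}

\subsection{Allocations, welfare, and envy}

There is a set $N=\{1,\dots,n\}$ of agents and a set $M=\{1,\dots,m\}$ of goods. Agent $i$ has a value $v_i(x)\ge0$ for each good $x$, and $v_i(S)=\sum_{x\in S}v_i(x)$ for $S\subseteq M$. An \textbf{allocation} is a list $(S_1,\dots,S_n)$ of pairwise disjoint sets of goods. It is \textbf{complete} if every good is assigned, and \textbf{envy-free} if $v_i(S_i)\ge v_i(S_j)$ for all $i,j$. Its \textbf{welfare} is $\sum_i v_i(S_i)$.

The $nm$ values are drawn independently from a distribution $D$ on $[0,\infty)$ with finite positive mean. Let $\OPT$ be the expected maximum of $n$ independent draws from $D$. The optimal expected welfare is then $m\cdot\OPT$.

We use two standard inequalities. If $X$ counts the successes in at most $m$ independent trials, or in a sample of size at most $m$ drawn without replacement, then $\Pr(|X-\E X|\ge u)\le2e^{-2u^2/m}$ \citep{Hoeffding}. If $F_m$ is the empirical distribution function of $m$ independent draws from $F$, then $\Pr(\sup|F_m-F|>u)\le2e^{-2mu^2}$ \citep{Massart}. We call the latter the DKW inequality.

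\subsection{Mechanisms and menus}

\begin{definition}
A \textbf{mechanism} is a measurable function $\varphi$ assigning an allocation to each profile $v\in\mathbb R_+^{N\times M}$. It is \textbf{strategy-proof} if
\[
v_i(\varphi_i(v))\ge v_i(\varphi_i(v_i',v_{-i}))\qquad\text{for all }i,\ v,\text{ and }v_i'.
\]
Its \textbf{welfare ratio} at $D$ is its expected welfare divided by $m\cdot\OPT$.
\end{definition}

A randomized mechanism is \textbf{truthful in expectation} if the same inequality holds in expectation over its randomization. Mechanisms are deterministic except in Theorem~\ref{thm:loss}.

A \textbf{menu} for agent $i$ is a nonempty family of sets of goods that depends only on $v_{-i}$. If every agent receives a most valuable set in its menu, no misreport is profitable. What has to be verified is that the chosen sets are disjoint. The next two examples show what is at stake.

\begin{example}[One quota per agent]\label{ex:serial}
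Agent $1$ takes its $q_1$ favorite goods, agent $2$ takes its $q_2$ favorite remaining goods, and so on. The chosen sets are disjoint. With many goods, however, each good is in effect offered to the agents in order and goes to the first one whose value exceeds a threshold. This is a stopping rule, which explains the role of prophet inequalities in \citet{HPZ}.
\end{example}

\begin{example}[A quota for contested goods]\label{ex:conflict}
Suppose each agent may take one good for which the highest value reported by the others is $1$. There are three agents and two goods, with
\[
v_1(y)=v_2(y)=3,\qquad v_1(x)=v_2(x)=1,\qquad v_3(y)=1,\qquad v_3(x)=0.
\]
Without agent $2$, agent $1$ uses its quota on $y$, as efficiency requires. The same is true of agent $2$ without agent $1$. When both are present, each makes $y$ unavailable to the other, and both choose $x$. Checking that an agent behaves well in the absence of a rival is therefore not enough.
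\end{example}

We finish with some notation. Each agent $i$ is given a fixed \textbf{tie-breaking order} on $M$. Together with its report, this order determines a strict ranking of the goods, from most to least valuable. We measure ranks and sizes in units of $m/n$:
\[
\rho_i(x)=\frac nm\cdot(\text{position of $x$ in the ranking}),\qquad
B_i(z)=\{x:\rho_i(x)\le z\},\qquad
\sz{S}=\frac nm|S|.
\]
Thus $\sz{B_i(z)}\le z$. A set $S$ is \textbf{better} than $S'$ for $i$ if $v_i(S)>v_i(S')$, or if the values are equal and the highest-ranked good in $S\triangle S'$ belongs to $S$. This is a strict total order, so every menu has a unique best set.

\section{Main Results}\label{sec:results}

We begin with the loss that no mechanism can avoid. We then define our mechanism and prove, without any probabilistic assumption, that it is feasible and strategy-proof. The last two subsections evaluate it under random values.

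\subsection{Dominant Strategies and Unavoidable Welfare Loss}

\begin{theorem}\label{thm:loss}
Let $n\ge2$ and $m\ge1$, and let $D$ be uniform on $[0,1]$. Every mechanism that is truthful in expectation has welfare ratio less than $1-4^{-n}/(225n)$, even if it may discard goods.
\end{theorem}

\begin{proof}
Draw a profile from $D$ and a good uniformly at random. Let $\theta_i$ be the value of agent $i$ for this good, and let $a_i$ be the probability that the mechanism gives it to $i$ at this profile. Put $\Lambda=\OPT-\E\sum_i a_i\theta_i$. Let $\chi(t)=1$ for $t>1/2$ and $\chi(t)=-1$ otherwise, and let $\psi(t)=\min\{t,1-t\}$, so that $\int_0^t\chi=-\psi(t)$. Define
\[
s_i=\prod_{j\ne i}\chi(\theta_j),\qquad
I=\int_0^1(-\psi(t))^n\,dt=\frac{(-1)^n2^{-n}}{n+1},\qquad
\lambda=-(n-1)I.
\]

Consider a second distribution of profiles. Goods are still independent, but the values for each good have joint density $1+\lambda\prod_i\chi(\theta_i)$. The expected maximum value of a good becomes $\OPT-\lambda I$, because
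\[
\E\Bigl[\prod_i\chi(\theta_i)\,\mathbf 1\{\max_i\theta_i>t\}\Bigr]=-(-\psi(t))^n .
\]
Under this distribution, the values of the agents other than $i$ remain independent and uniform. Given them, the value $\theta_i'$ of agent $i$ has distribution function $t\mapsto t-\lambda s_i\psi(t)$. Suppose that $i$ reports $\theta_i=\theta_i'-\lambda s_i\psi(\theta_i')$ for every good. The reported profile is then distributed according to $D$. Since $\psi$ is $1$-Lipschitz and bounded by $1/2$,
\[
\theta_i'\ge\theta_i+\lambda s_i\psi(\theta_i)-\lambda^2/2.
\]
This deviation is unprofitable at every profile of the other reports. Summing over agents, and bounding truthful welfare by optimal welfare under the second distribution, gives
\begin{equation}\label{eq:loss}
\OPT-\lambda I\ \ge\ \OPT-\Lambda+\lambda\,\E\sum_i a_is_i\psi(\theta_i)-\lambda^2/2 .
\end{equation}

If the good always went to the agent with the highest value, the expectation in~\eqref{eq:loss} would be $n\int_0^1\psi(t)(-\psi(t))^{n-1}dt=-nI$. In general it differs from $-nI$ by at most $d$, the probability that the good does not go to that agent. Hence $\Lambda\ge\lambda^2/2-|\lambda|d$.

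The difference between the two highest values is at most $u$ with probability at most $nu$. Therefore $d\le nu+\Lambda/u$ for every $u>0$, and so $d\le2\sqrt{n\Lambda}$. If $\Lambda\le\lambda^2/(25n)$, we obtain $\Lambda\ge\lambda^2/10$, a contradiction. The result follows from $|\lambda|\ge2^{-n}/3$ and $\OPT<1$.
\end{proof}

\subsection{Quotas with Pairwise Limits}\label{sec:mechanism}

The mechanism uses the following constants, which depend only on $n$:
\begin{gather*}
k=\lfloor(\ln n)^{1/3}\rfloor,\qquad \varepsilon=1/k,\qquad T=\lceil\ln k\rceil,\qquad L=kT,\qquad p=k^{-4},\qquad \eta=n^{-1/2},\\
b_s=k^{-5(2L+2-s)}\quad(1\le s\le2L),\qquad \delta_\ell=b_{2\ell-1}/4\quad(1\le\ell\le L),\\
\gamma=\frac{\varepsilon\delta_1}{2T},\qquad K=1+\frac1\gamma,\qquad W=K^L\eta,\qquad
H_0=T+1,\qquad H_{t+1}=\frac{3H_t}{p}\quad(t=0,1,2).
\end{gather*}
The number $K$ is an integer, and $\ln K^L=O(k^2\ln^3k)=o(\ln n)$. Thus $K^L$, $H_3$, $L$, $1/p$, and $1/\delta_1$ are all $n^{o(1)}$. From now on, $m\ge n^5$ and $n\ge n_0$, where $n_0$ is a sufficiently large absolute constant. In particular,
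\begin{equation}\label{eq:constants}
k\ge20,\qquad n/m\le\eta,\qquad H_3^2/n\le\eta/4,\qquad 10LW\le p\delta_1 .
\end{equation}

Agents $1,\dots,n-2$ are \textbf{active}. Agent $n-1$ is the \textbf{informant}, and agent $n$ is the \textbf{collector}. The mechanism $\varphi^*$ proceeds in four steps.

\medskip\noindent\textbf{Step 1: Thresholds.}
Let $w(z)$ be the informant's reported value for the good in position $\lceil zm/n\rceil$ of its ranking. For each \textbf{level} $\ell<L$, let $r_\ell$ be the largest multiple $r$ of $\delta_1$ in $(0,\ell\varepsilon]$ such that
\begin{equation}\label{eq:threshold}
r\le\delta_\ell\qquad\text{or}\qquad w(r-\delta_\ell)\ge(1+\gamma)w(r).
\end{equation}
Set $r_L=T$. Since $\delta_\ell$ increases with $\ell$ and $w$ is nonincreasing, $r_1\le\dots\le r_L$. Put
\[
R_0=0,\qquad R_s=r_{\lceil s/2\rceil}+b_s\quad(1\le s\le2L).
\]
Then $R_0<R_1<\dots<R_{2L}\le H_0$.

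\medskip\noindent\textbf{Step 2: Classes.}
For distinct active agents $i,j$, the \textbf{stage} of level $\ell$ of agent $i$ against $j$ is
\[
\sigma_{ij}(\ell)=\begin{cases}2\ell-1,&i<j,\\ 2\ell,&i>j.\end{cases}
\]
The stages $1,\dots,2L$ thus alternate between the two agents. Agent $j$ \textbf{closes} level $\ell$ to $i$ at good $x$ if $\rho_j(x)\le R_{\sigma_{ij}(\ell)-1}$. Each good also has a fixed \textbf{reserve}. It equals $c$ if $x\equiv c\pmod{kL}$ with $1\le c<L$, and equals $L$ otherwise. Level $\ell$ is \textbf{open} to $i$ at $x$ if it is at most the reserve of $x$ and no other active agent closes it.

The open levels form a set $\{1,\dots,c\}$, possibly empty. We call $c\in\{0,\dots,L\}$ the \textbf{class} of $x$ for $i$, so lower classes are more strongly contested. Let $P_i^c$ be the set of goods of class $c$ for $i$. Let $P_{ij}^c$ be the corresponding set when the report of $j$ is ignored, and put $\pi_{ij}^c=|P_{ij}^c|/m$. The sets $P_i^c$ and $P_{ij}^c$ agree outside $B_j(H_0)$.

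\medskip\noindent\textbf{Step 3: Admission.}
An active agent $i$ is \textbf{regular without} another active agent $j$ if the following conditions hold.
\begin{itemize}
\item[(A1)] For each $c\in\{1,\dots,L\}$, we have $\pi_{ij}^c\ge p$ and
$\bigl|\,\sz{P_{ij}^c\cap B_i(z)}-z\pi_{ij}^c\,\bigr|\le\eta$ for all $z\in[0,H_3]$.
\item[(A2)] For each active $h\notin\{i,j\}$, we have $\sz{B_i(H_3)\cap B_h(H_3)}\le\eta$.
\item[(A3)] For each $\ell<L$, if $\rho_i(y)\le r_\ell-2\delta_\ell$ and $\rho_i(y')>r_\ell+\delta_\ell$, then $v_i(y)\ge(1+\gamma)v_i(y')$.
\end{itemize}
Agent $j$ is \textbf{admitted} if every other active agent is regular without $j$. This does not depend on the report of $j$.

\medskip\noindent\textbf{Step 4: Menus.}
An active agent that is not admitted has the menu $\{\varnothing\}$. For an admitted agent $i$, define
\[
q_i^c=(r_c+2\delta_c)\frac{|P_i^c|}{m},\qquad
Z_{ij}=\begin{cases}B_j(H_1),&j<i,\\ B_j(H_2),&j>i.\end{cases}
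\]
Its menu consists of the sets $S\subseteq P_i^1\cup\dots\cup P_i^L$ that satisfy the \textbf{quotas} and the \textbf{pairwise limits}
\begin{align*}
\sz{S\cap P_i^c}&\le q_i^c &&\text{for }c=1,\dots,L,\\
\sum_{c=1}^LK^c\,\sz{S\cap P_i^c\cap Z_{ij}}&\le W &&\text{for every active }j\ne i.
\end{align*}
Each active agent $i$ receives the best set $S_i$ in its menu. The informant receives nothing, and the collector receives all remaining goods.

\medskip
We have $q_i^c\le H_0$. Since $|B_j(H_0)|/m\le H_0/n$, we also have
\begin{equation}\label{eq:quota}
\bigl|\,q_i^c-(r_c+2\delta_c)\pi_{ij}^c\,\bigr|\le H_0^2/n\le\eta .
\end{equation}

\begin{theorem}\label{thm:feasible}
At every profile, and for any tie-breaking orders, the sets chosen by the active agents are pairwise disjoint. Consequently, $\varphi^*$ is a strategy-proof mechanism whose allocations are complete.
\end{theorem}

\begin{proof}
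The menu of an active agent does not depend on its report. The informant's bundle is constant, and the collector's report is never used. It therefore suffices to prove disjointness.

Suppose that $x\in S_i\cap S_j$ for distinct active agents $i,j$. Both are admitted, so each is regular without the other. The first claim also holds with $i$ and $j$ interchanged.

\claim{1}
The set $S_i$ remains best when all pairwise limits except the one for $j$ are removed. Moreover:
\begin{itemize}
\item[(a)] if $y\in S_i\cap Z_{ij}$, then $S_i$ contains every good of the same class that $i$ ranks above $y$, and $\rho_i(y)\le H_1$;
\item[(b)] if $i>j$, then $S_i\subseteq B_i(H_2)$.
\end{itemize}

\claimproof{1}
Let $S$ be the best set in the enlarged menu, and let $y\in S$ have class $c$. Replacing $y$ by a higher-ranked good $y'\notin S$ of class $c$ gives a better set. This replacement is allowed whenever $y\in Z_{ij}$ or $y'\notin Z_{ij}$. So $S$ contains every higher-ranked good of class $c$ outside $Z_{ij}$, and every higher-ranked good of class $c$ if $y\in Z_{ij}$.

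By (A1), for $t\in\{0,1,2\}$,
\begin{equation}\label{eq:plenty}
\sz{(P_i^c\cap B_i(H_{t+1}))\setminus B_j(H_t)}\ge pH_{t+1}-\eta-H_t=2H_t-\eta>q_i^c .
\end{equation}
If $y\in Z_{ij}$, the case $t=0$ gives $\rho_i(y)\le H_1$. For arbitrary $y\in S$, the case $t=1$ gives $\rho_i(y)\le H_2$ when $i>j$, and the case $t=2$ gives $\rho_i(y)\le H_3$ when $i<j$.

In particular, $S\subseteq B_i(H_3)$. By (A2), the left side of every removed limit is at most $K^L\eta=W$. Hence $S$ belongs to the original menu, and $S=S_i$.
\claimend

Suppose for a moment that $i<j$. Part~(b), applied to $j$, gives $x\in B_j(H_2)=Z_{ij}$. Part~(a), applied to $i$, then gives $x\in B_i(H_1)=Z_{ji}$. Thus, whichever agent has the smaller index,
\begin{equation}\label{eq:zones}
x\in Z_{ij}\cap Z_{ji}.
\end{equation}

Let $c$ and $c'$ be the classes of $x$ for $i$ and $j$, and put $s=\sigma_{ij}(c)$ and $s'=\sigma_{ji}(c')$. These stages have opposite parity. We now name the two agents so that $s<s'$. Since level $c$ is open to $i$ and level $c'$ is open to $j$ at $x$,
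\begin{equation}\label{eq:ranks}
\rho_j(x)>R_{s-1},\qquad \rho_i(x)>R_{s'-1}\ge R_s .
\end{equation}
Consider the goods that $j$ displaces from the top of class $c$ for $i$:
\[
Y=(P_{ij}^c\setminus P_i^c)\cap B_i(R_s).
\]

\claim{2}
We have $\sz Y\ge pb_s/2-2\eta$, and both agents rank every good of $Y$ above $x$.

\claimproof{2}
By Claim~1(a), \eqref{eq:zones}, and~\eqref{eq:ranks}, the set $S_i$ contains $P_i^c\cap B_i(R_s)$. That set therefore has size at most $q_i^c$. Using (A1) and~\eqref{eq:quota},
\[
\sz Y\ge R_s\pi_{ij}^c-\eta-q_i^c\ge(b_s-2\delta_c)\pi_{ij}^c-2\eta\ge pb_s/2-2\eta .
\]
At every $y\in Y$, agent $j$ closes level $c$ to $i$. Hence $\rho_j(y)\le R_{s-1}$ and $\rho_i(y)\le R_s$, and~\eqref{eq:ranks} gives the second assertion.
\claimend

\claim{3}
For every $y\in Y$ there is a stage $t$ with $1\le t<s$ and the following property. Write $t=\sigma_{aa'}(\ell)$, where $\{a,a'\}=\{i,j\}$. Then
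\[
y\in P_a^\ell\cap B_a(R_t)\cap Z_{aa'},
\]
and $\ell$ is strictly smaller than the class of $x$ for $a$.

\claimproof{3}
Let $u$ be the first stage of $i$ with $\rho_i(y)\le R_u$, and let $u'$ be the first stage of $j$ with $\rho_j(y)\le R_{u'}$. By the proof of Claim~2, $u\le s$ and $u'\le s-1$. Put $t=\max\{u,u'\}-1$. Since $u$ and $u'$ have opposite parity, $t$ belongs to the agent $a$ with the smaller of the two stages, and
\[
\rho_a(y)\le R_t,\qquad R_{t-1}<\rho_{a'}(y)\le R_{t+1}.
\]
Thus $y\in Z_{aa'}$. Also, $a'$ does not close level $\ell$ to $a$ at $y$, but closes every higher level.

We check that nothing else closes level $\ell$. Since $t<s$, either $\ell<c$, or $\ell=c$ and $a=j<i$. In both cases $\sigma_{ah}(\ell)\le\sigma_{ih}(c)$ for every other active agent $h$. Because $y\in P_{ij}^c$, no such agent closes level $c$ to $i$, so none closes level $\ell$ to $a$. The reserve of $y$ is at least $c\ge\ell$. Hence $y\in P_a^\ell$. Finally, $t<s<s'$ shows that $\ell$ is smaller than the class of $x$ for $a$.
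\claimend

Assign each good of $Y$ to its stage $t$, and discard it if $\rho_a(y)>r_\ell-2\delta_\ell$. The goods discarded at stage $t$ have size at most $b_t+2\delta_\ell+n/m\le2b_t$. The total discarded is at most
\[
2\sum_{t<s}b_t\le4k^{-5}b_s\le pb_s/4 .
\]
By Claim~2 and~\eqref{eq:constants}, the remaining goods have size at least $p\delta_1-2\eta\ge8LW$. Some stage $t=\sigma_{aa'}(\ell)$ therefore retains goods of size at least $2W$. They all lie in $Z_{aa'}$, and the pairwise limit gives $\sz{S_a\cap Z_{aa'}}\le W$. Since $W\ge Kn/m$, we can select $K$ of them, $y_1,\dots,y_K$, outside $S_a$.

We use these goods to improve $S_a$. By (A1), \eqref{eq:quota}, and~\eqref{eq:constants},
\[
\sz{S_a\cap P_a^\ell\cap B_a(r_\ell+\delta_\ell)}
\le(r_\ell+\delta_\ell)\pi_{aa'}^\ell+\eta+W
\le q_a^\ell-p\delta_\ell+2\eta+W
\le q_a^\ell-Kn/m .
\]
Remove $x$ from $S_a$ and add $y_1,\dots,y_K$. The last inequality shows that the quota for class $\ell$ can be restored by removing at most $K$ goods of that class, all with rank greater than $r_\ell+\delta_\ell$. The pairwise limit for $a'$ still holds: by~\eqref{eq:zones} and Claim~3, the good $x$ had weight at least $K^{\ell+1}$ in this limit, while each added good has weight $K^\ell$.

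Since $\ell<L$, condition (A3) shows that each $y_e$ is worth at least $1+\gamma$ times any removed good of class $\ell$. By Claim~2, it is also worth at least $v_a(x)$. The change in value is therefore at least
\[
\frac{\gamma}{1+\gamma}\sum_{e=1}^Kv_a(y_e)-v_a(x)\ \ge\ \Bigl(\frac{K\gamma}{1+\gamma}-1\Bigr)v_a(x)=0 .
\]
Every added good ranks above every removed good, so the new set is better than $S_a$. This contradicts the first assertion of Claim~1.
\end{proof}

\begin{remark}
The goods in $Y$ play the role of $y$ in Example~\ref{ex:conflict}. Their displacement leaves room in a quota, which an agent may then spend on a good that should go to its rival. The weights $K^c$ ensure that, when the displacement is large, at least one of the two agents has a better use for its pairwise limit.
\end{remark}

\subsection{Asymptotic Efficiency under Independent Values}

Under independent values, all active agents are admitted and the pairwise limits are slack, with high probability. A typical good then goes to an agent whose value is close to the highest.

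\begin{theorem}\label{thm:welfare}
Let $n\ge n_0$ and $m\ge n^5$. For every atomless distribution $D$, the mechanism $\varphi^*$ has welfare ratio at least
\[
1-\frac{10}{\lfloor(\ln n)^{1/3}\rfloor}.
\]
For arbitrary $D$, the same bound holds on average over independent, uniformly chosen tie-breaking orders.
\end{theorem}

\begin{proof}
Write $v_i(x)=Q(t_i(x))$, where $Q$ is nonincreasing and the \textbf{quantiles} $t_i(x)$ are independent and uniform on $(0,n)$. In both cases of the theorem, we may assume that each agent ranks the goods by increasing quantile. Call agent $i$ \textbf{accurate} if
\begin{equation}\label{eq:accurate}
\bigl|\,\sz{\{y:t_i(y)\le z\}}-z\,\bigr|\le\eta\qquad\text{for all }z\in[0,n].
\end{equation}
This implies $|\rho_i(y)-t_i(y)|\le\eta$ for every good $y$. Let $\mathcal E$ be the event that all active agents are accurate and admitted.

\claim{1}
The informant is accurate with probability at least $1-n^{-3}$. Fix any accurate realization of its quantiles, a good $x$, and the quantiles of the active agents for $x$. Conditional on these, $\mathcal E$ has probability at least $1-n^{-3}$.

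\claimproof{1}
By the DKW inequality, \eqref{eq:accurate} holds with $\eta/2$ in place of $\eta$ except with probability $2e^{-m/(2n^3)}$. This proves the first assertion. Fix the informant's quantiles, and hence the thresholds, and for now do not condition on $x$.

Given the other rankings, $B_i(z)$ is a uniformly random set of its size. For any set $P$ determined by those rankings, $\sz{P\cap B_i(z)}$ is within $\eta/5$ of its mean except with probability $2e^{-m/(16n^3)}$. There are at most $m$ distinct nonempty sets $B_i(z)$. Apply this bound with $P=P_{ij}^c$ and with $P=B_h(H_3)$, and recall that $H_3^2/n\le\eta/4$. We obtain the estimates in (A1) and (A2) with $\eta/2$ in place of $\eta$.

When the active agents are accurate, $P_{ij}^c$ contains every good of reserve $c$ whose active quantiles all exceed $H_0+1$. These goods occur independently, and their expected fraction is at least $e^{-H_0-1}/(4kL)\ge3p$. Their fraction is thus at least $2p$ except with probability $2e^{-2p^2m}$. Since $m\ge n^5$, a union bound shows that all these strengthened conditions hold with probability at least $1-n^{-3}$.

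Now replace the active quantiles of $x$ by the prescribed ones. The left side of~\eqref{eq:accurate} changes by at most $n/m$. Each $B_i(z)$ changes by at most two goods, and each class by at most $2n$ goods. As $n^2/m\le n^{-3}$, accuracy, (A1), and (A2) continue to hold with their original tolerances.

Finally, (A3) is vacuous if $r_\ell\le2\delta_\ell$. Otherwise, \eqref{eq:threshold} gives $w(r_\ell-\delta_\ell)\ge(1+\gamma)w(r_\ell)$. For goods $y,y'$ as in (A3), accuracy of $i$ and of the informant, together with $\delta_\ell\ge3\eta$, gives $v_i(y)\ge w(r_\ell-\delta_\ell)$ and $v_i(y')\le w(r_\ell)$. Thus (A3) holds as well.
\claimend

\claim{2}
Suppose that all active agents are admitted. Then $S_i\subseteq B_i(H_1)$ for every active $i$. If level $\ell$ is open to $i$ at $x$ and $\rho_i(x)\le r_\ell+\delta_\ell$, then $x\in S_i$.

\claimproof{2}
There are at least three active agents, so the overlap bound in (A2) holds for every pair. Without pairwise limits, agent $i$ fills each quota with its highest-ranked goods of that class. By~\eqref{eq:plenty} with $t=0$, this set lies in $B_i(H_1)$. It therefore satisfies all pairwise limits and equals $S_i$. For any active $j\ne i$, conditions (A1) and (A2) and inequality~\eqref{eq:quota} give
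\[
\sz{P_i^c\cap B_i(r_c+\delta_c)}\le(r_c+\delta_c)\pi_{ij}^c+2\eta\le q_i^c-p\delta_c+3\eta\le q_i^c .
\]
So $S_i$ contains $P_i^c\cap B_i(r_c+\delta_c)$ for every $c\ge1$. The good $x$ has some class $c\ge\ell$, and $r_c+\delta_c\ge r_\ell+\delta_\ell$.
\claimend

\claim{3}
If the informant is accurate, then $Q(r_\ell+2\eta)\le(1+\varepsilon)Q(\ell\varepsilon-\eta)$ for every $\ell<L$.

\claimproof{3}
Every multiple $r$ of $\delta_1$ in $(r_\ell,\ell\varepsilon]$ violates~\eqref{eq:threshold}. Hence $w(r-\delta_1)\le w(r-\delta_\ell)<(1+\gamma)w(r)$. Since $\ell\varepsilon$ is a multiple of $\delta_1$,
\[
w(r_\ell)\le(1+\gamma)^{T/\delta_1}w(\ell\varepsilon)\le(1+\varepsilon)w(\ell\varepsilon).
\]
Accuracy gives $w(r_\ell)\ge Q(r_\ell+2\eta)$ and $w(\ell\varepsilon)\le Q(\ell\varepsilon-\eta)$.
\claimend

Fix an accurate realization for the informant and a good $x$ of reserve $L$. Let $t^*$ be the smallest active quantile for $x$, attained by agent $a$. Put $V=\E\,Q(t^*)$, so that $V\ge(1-2/n)\OPT$. Say that $t^*$ is \textbf{clear} if $t^*\le T$ and $t^*$ lies in none of the intervals
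\[
I_\ell=(r_\ell+\delta_\ell/2,\ r_\ell+2b_{2\ell}],\qquad \ell<L .
\]

Little value is lost by restricting attention to this case. We have $\Pr(t^*>T)\le2e^{-T}\le2\varepsilon$, and $Q$ is nonincreasing, so the event $t^*>T$ contributes at most $2\varepsilon V$ to $V$. The intervals $I_\ell$ have total length at most $4k^{-10}$, and the density of $t^*$ is at most one. By Claim~3, $Q\le2Q(\varepsilon/2)$ on these intervals, whereas $V\ge\varepsilon Q(\varepsilon/2)/4$. They therefore contribute at most $\varepsilon V$. Hence
\begin{equation}\label{eq:clear}
\E\bigl[Q(t^*)\,\mathbf 1\{t^*\text{ is clear}\}\bigr]\ge(1-3\varepsilon)V .
\end{equation}

Suppose that $t^*$ is clear, and let $\ell$ be the first level with $t^*\le r_\ell+\delta_\ell/2$. If $\ell\ge2$, then $t^*>r_{\ell-1}+2b_{2\ell-2}$. The interval
\[
J=\bigl(\min\{r_\ell,(\ell-1)\varepsilon-\eta\},\ r_\ell+2b_{2\ell}\bigr]
\]
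has length at most $2\varepsilon$. Given $a$ and $t^*$, the other active quantiles are uniform on $(t^*,n)$, so with probability at least $1-3\varepsilon$ none of them lies in $J$. Assume that this happens and that $\mathcal E$ holds.

Let $e$ be the active agent of smallest index with $t_e(x)\le r_\ell+2b_{2\ell}$. Every active agent gives $x$ a rank greater than $R_{2\ell-2}$, and every agent before $e$ gives it a rank greater than $R_{2\ell-1}$. Thus level $\ell$ is open to $e$. Either $e=a$, or $t_e(x)\le\min\{r_\ell,(\ell-1)\varepsilon-\eta\}$. In both cases $\rho_e(x)\le r_\ell+\delta_\ell$, and $e$ receives $x$ by Claim~2. In the first case its value is $Q(t^*)$. In the second case $\ell\ge2$, and Claim~3 gives
\[
v_e(x)\ge Q((\ell-1)\varepsilon-\eta)\ge\frac{Q(r_{\ell-1}+2\eta)}{1+\varepsilon}\ge\frac{Q(t^*)}{1+\varepsilon}.
\]

At least a fraction $1-2\varepsilon$ of the goods have reserve $L$. Combining the preceding bound with Claim~1 and~\eqref{eq:clear}, the welfare ratio is at least
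\[
\frac{(1-2\varepsilon)(1-3\varepsilon)^2(1-n^{-3})^2(1-2/n)}{1+\varepsilon}\ge1-10\varepsilon. \qedhere
\]
\end{proof}

\begin{remark}\label{rem:leftover}
The quantile $t^*$ is clear with probability at least $1-3\varepsilon$. The last part of the proof therefore also shows that a uniformly chosen good goes to the collector with probability at most $10\varepsilon\le1/2$.
\end{remark}

\subsection{Envy-Freeness and Arbitrary Distributions}

The mechanism $\varphi^*$ treats the agents differently, and its guarantee for distributions with atoms is an average over tie-breaking orders. Both features can be removed deterministically by applying it to many disjoint sets of goods.

\begin{theorem}\label{thm:fair}
For every $n\ge n_0$ there is a sequence of deterministic strategy-proof mechanisms, one for each $m$, that allocate all goods and do not depend on $D$. For every $D$, the lower limit of their welfare ratios as $m\to\infty$ is at least $1-10/\lfloor(\ln n)^{1/3}\rfloor$. If $D$ is not a point mass, their allocations are envy-free with probability tending to one.
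\end{theorem}

\begin{proof}
A \textbf{configuration} consists of an assignment of the agents to the roles $1,\dots,n$ and a tie-breaking order for each agent on $n^5$ goods. There are finitely many configurations. Divide the goods into groups, each containing one block of $n^5$ goods for every configuration. Apply $\varphi^*$ separately to each block with its configuration. Give the goods that do not fill a group to agent $1$; their number is bounded independently of $m$. The resulting mechanism is deterministic and allocates all goods. It is strategy-proof by additivity, and Theorem~\ref{thm:welfare} gives the welfare bound.

For envy-freeness, consider one block with a uniformly chosen configuration, and a uniformly chosen good $x$. Fix an agent $i$, and let $g(z)$ be the probability that $i$ receives $x$ given $t_i(x)=z$. By symmetry, $\int_0^ng=1$, and each other agent receives $x$ with conditional probability $(1-g(z))/(n-1)$. The expected value per good of the bundle of $i$ exceeds that of any other bundle, according to $v_i$, by
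\begin{equation}\label{eq:advantage}
\frac1{n-1}\int_0^nQ(z)\bigl(g(z)-1/n\bigr)\,dz .
\end{equation}
We show that this is positive, using Claims~1 and~2 from the proof of Theorem~\ref{thm:welfare}.

Suppose that $z\le\delta_1/2$. Agent $i$ is active with probability $1-2/n$. With probability at least $1-2\varepsilon$, no other active agent has quantile at most $2\varepsilon$ for $x$. If, in addition, $\mathcal E$ holds, then level $1$ is open to $i$ and $i$ receives $x$. Hence $g(z)\ge1/2$.

Suppose that $z>H_1+1$. As an active agent, $i$ can receive $x$ only if $\mathcal E$ fails. As the collector, its quantiles are not used, so Remark~\ref{rem:leftover} applies. Hence $g(z)\le2n^{-3}+1/(2n)<1/n$.

Put $G(z)=\int_0^z(g-1/n)$, so that $G(0)=G(n)=0$. For $0<z\le H_1+1$,
\[
G(z)\ge\tfrac12\min\{z,\delta_1/2\}-z/n>0,
\]
because $n\delta_1/4>H_1+1$. For $H_1+1<z<n$, we have $G(z)=-\int_z^n(g-1/n)>0$. Let $z_u$ be the length of the interval $\{z:Q(z)>u\}$. The integral in~\eqref{eq:advantage} equals $\int_0^\infty G(z_u)\,du$, which is positive unless $D$ is a point mass.

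The groups are independent and identically distributed, and $D$ has finite mean. By the law of large numbers, every agent strictly prefers its own bundle to every other bundle with probability tending to one.
\end{proof}

\section{Final Remarks}\label{sec:final}

Table~\ref{tab:results} compares our bounds with the earlier ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcc}
\toprule
Welfare ratio & \citet{HPZ} & This paper\\
\midrule
Attainable, many agents & $\approx0.745$ & $1-O((\log n)^{-1/3})$\\
Attainable with envy-freeness, many agents & $1/2$ & $1-O((\log n)^{-1/3})$\\
Upper bound, $n\ge3$ & open & $1-4^{-n}/(225n)$\\
\bottomrule
\end{tabular}
\caption{Deterministic strategy-proof mechanisms as $m\to\infty$. Ratios are worst-case over distributions. Envy-freeness holds with high probability for nondegenerate distributions.}\label{tab:results}
\end{table}

The optimal guarantee is less than one for every $n\ge2$ and converges to one as $n$ grows. The prophet-inequality constant thus describes sequential choice, and is not a limit on dominant strategies. With many agents and goods, requiring dominant strategies instead of Bayesian incentives costs a vanishing fraction of welfare. The same remains true when the mechanism must be deterministic, allocate every good, operate without knowing the distribution, and be envy-free with high probability.

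We do not determine the rate of convergence, and the gap between our two bounds is wide. The construction gives no improvement for small numbers of agents, so the optimal ratio for three agents remains open. Theorem~\ref{thm:fair} needs far more goods than the $n^5$ that suffice for atomless distributions in Theorem~\ref{thm:welfare}. We also make no claim that the best set in a menu can be computed in polynomial time at every profile. Finally, independence across agents is what keeps the pairwise limits slack. Strategy-proofness and feasibility do not depend on it, but a welfare guarantee for strongly correlated values would require a different admission test.

\end{document}
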